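\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Planar graphs without $4$-cycles are $(3,3)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $(d_1,d_2)$-colorable if its vertices can be split into two classes inducing subgraphs of maximum degree at most $d_1$ and $d_2$.
Choi, Liu, and Oum showed that, short of forbidding all odd cycles, the only way to guarantee such a coloring of a planar graph by forbidding cycle lengths is to forbid $4$-cycles, and that planar graphs without $4$-cycles are $(5,5)$-colorable.
We determine the optimal constant: all planar graphs without $4$-cycles are $(3,3)$-colorable, and some are not $(2,2)$-colorable.
The upper bound also holds for list coloring and DP-coloring.
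It strengthens the theorem of Choi, Yu, and Zhang that planar graphs with girth at least $5$ are $(3,4)$-colorable.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs.
A graph is {\it $(d_1,\ldots,d_k)$-colorable} if its vertices can be split into $k$ classes, possibly empty, the $i$th of which induces a subgraph of maximum degree at most $d_i$.
Such colorings are called {\it improper} or {\it defective}, and a $(d,\ldots,d)$-coloring is said to have {\it defect} $d$.
A graph is {\it $2$-choosable with defect $d$} if, whenever each vertex is given a list of two colors, we can color the vertices from their lists so that each has at most $d$ neighbors of its own color.

For planar graphs, four colors suffice with defect $0$~\cite{AH,AHK}.
Three colors suffice with defect $2$, as shown by Cowen, Cowen, and Woodall~\cite{CCW}, and this defect cannot be lowered~\cite{EH,Sk99}.
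With two colors no bound on the defect is possible, even for girth $4$ (see~\cite{MO}).
Much work has therefore gone into planar graphs in which some cycle lengths are forbidden.
Choi, Liu, and Oum found out exactly which lengths matter.

\begin{thm}[\cite{CLO}]\label{thm:CLO}
Let $X$ be a set of cycle lengths.
There is an integer $d$ such that all planar graphs with no cycle of length in $X$ are $(d,d)$-colorable if and only if $X$ contains $4$ or contains all odd lengths.
\end{thm}

The second alternative gives bipartite graphs, so planar graphs without $4$-cycles form the largest nontrivial class of this kind.
For the whole class, the best bound we know of is defect $5$.
Smaller defects have been obtained by forbidding further cycles, most prominently triangles or $5$-cycles.
The results closest to ours are as follows.

\begin{thm}\label{thm:known}
Let $G$ be a planar graph without $4$-cycles.
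\begin{enumerate}
\item $G$ is $(5,5)$-colorable~\cite{CLO}.
\item If $G$ has girth at least $5$, then $G$ is $(3,4)$-colorable~\cite{CYZ}, $(2,6)$-colorable~\cite{BK}, $(1,9)$-colorable~\cite{LLL1}, and $2$-choosable with defect $4$~\cite{Sk00}.
\item If $G$ has no $5$-cycles, then $G$ is $(3,3)$-colorable~\cite{LLL2} and $(2,6)$-colorable~\cite{LL}.
\end{enumerate}
\end{thm}

Earlier steps toward (2) and (3) appear in~\cite{CCJS,CR} and~\cite{CCP,SN}.
We determine the optimal defect for the whole class.

\begin{thm}\label{thm:main}
Planar graphs without $4$-cycles are $2$-choosable with defect $3$.
In particular, they are $(3,3)$-colorable.
\end{thm}

\begin{thm}\label{thm:sharp}
There is a planar graph without $4$-cycles that is not $(2,2)$-colorable.
\end{thm}

Theorem~\ref{thm:main} improves the bounds of~\cite{CLO}, \cite{CYZ}, and~\cite{Sk00} quoted above, and it removes the hypothesis on $5$-cycles from~\cite{LLL2}.
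Together with Theorem~\ref{thm:CLO}, it gives a dichotomy.

\begin{cor}
For every set $X$ of cycle lengths, either all planar graphs with no cycle of length in $X$ are $(3,3)$-colorable, or there is no pair $(d_1,d_2)$ for which they are all $(d_1,d_2)$-colorable.
\end{cor}

Sittitrai and Nakprasit~\cite{SN} constructed, for each $k$, a planar graph without $4$-cycles that is not $(1,k)$-colorable.
Thus, for planar graphs without $4$-cycles, only one family of pairs remains, and we do not settle it.

\begin{ques}
For which $k\geq 3$, if any, are all planar graphs without $4$-cycles $(2,k)$-colorable?
\end{ques}

Our proof uses the potential method, as developed by Borodin and Kostochka~\cite{BK} and Kostochka and Yancey~\cite{KY}.
Vertex capacities, a gap lemma, and the deletion of an edge in exchange for capacity at its ends are used as in the work of Kostochka and Xu~\cite{KX}.
From Thomassen's proof of $5$-choosability~\cite{Th} we take the idea of keeping all restricted vertices on the outer face.
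To handle triangles, we complete every edge to a triangle by means of an auxiliary vertex, and we give each genuine triangle a bonus in the potential.

Section 2 collects properties of a minimum counterexample to a stronger statement, Theorem~\ref{thm:board} below.
Section 3 rules out this counterexample by discharging along the outer face, and Section 4 proves Theorem~\ref{thm:sharp}.

It remains to set up the stronger statement.
A {\it signed graph} is a graph with a sign $\sigma(uv)\in\{1,-1\}$ on each edge $uv$.
Given a coloring $\varphi$ of its vertices with the colors $1$ and $-1$, an edge $uv$ is {\it bad} if $\varphi(u)\varphi(v)=\sigma(uv)$, and {\it good} otherwise.
Recoloring a vertex changes the status of every edge at that vertex.
Hence the parity of the number of bad edges on a triangle does not depend on $\varphi$, and we call the triangle {\it odd} or {\it even} accordingly.

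\begin{thm}\label{thm:signed}
Every signed planar graph without $4$-cycles has a coloring in which each vertex is incident with at most three bad edges.
\end{thm}

This implies Theorem~\ref{thm:main}.
Indeed, name the two colors in each list $1$ and $-1$.
For each edge, the pairs of equal colors form a matching between the lists of its ends.
This matching extends to a perfect matching, which has the form $\{(\alpha,\beta):\alpha\beta=\sigma\}$ for some sign $\sigma$.
The same argument applies to arbitrary matchings, that is, to the DP-colorings of Dvo\v r\'ak and Postle~\cite{DP}.

In a graph without $4$-cycles, no edge lies on two triangles.
An edge on no triangle is {\it plain}, and the triangles and plain edges are the {\it pieces} of the graph.
A {\it board} is a signed plane graph $G$ without $4$-cycles together with the following data.
\begin{itemize}
\item Each plain edge $uv$ has its own {\it ghost}, an additional vertex joined to $u$ and $v$ by two signed {\it ghost edges}.
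Ghosts and ghost edges are not part of $G$ and are not drawn.
The edge $uv$ is {\it odd} or {\it even} according to the triangle it forms with its ghost.
\item Each vertex $v$ of $G$ has a {\it weight} $p(v)\in\{0,\ldots,5\}$.
If $p(v)\geq 3$, then $v$ is {\it free}: both colors are permitted at $v$, and they have integer {\it capacities} $c(v,1),c(v,-1)\leq 3$ with sum $p(v)+1$.
If $p(v)\leq 2$, then $v$ is {\it fixed}: only one color $\alpha$ is permitted at $v$, and its capacity is $c(v,\alpha)=p(v)$.
\end{itemize}
A vertex is {\it marked} if its weight is at most $4$.
A {\it solution} is a coloring $\varphi$ of the vertices and ghosts in which each vertex $v$ of $G$ has a permitted color and is incident with at most $c(v,\varphi(v))$ bad edges, ghost edges included.
A ghost with two bad edges can be recolored, so we always assume that each ghost is incident with at most one bad edge.

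For $S\subseteq V(G)$, let $e(S)$ and $t(S)$ be the numbers of edges and triangles of $G[S]$.
The {\it potential} of $S$ is
$$\rho(S)=\sum_{v\in S}p(v)-3e(S)+2t(S).$$
A board is {\it admissible} if $\rho(S)\geq 0$ for all $S\subseteq V(G)$ and every marked vertex is incident with the outer face.

\begin{thm}\label{thm:board}
Every admissible board has a solution.
\end{thm}

By Lemma~\ref{lem:euler} below, a board in which all weights are $5$ is admissible.
All its capacities are $3$, so Theorem~\ref{thm:board} implies Theorem~\ref{thm:signed}.

In Sections 2 and 3, $G$ is an admissible board with no solution, chosen with $|V(G)|+|E(G)|$ minimum and, subject to this, with minimum total weight.
We write $V=V(G)$.
By minimality $G$ is connected, and $|V|\geq 2$ since a board with one vertex has a solution.
An {\it outer edge} is an edge incident with the outer face.

\section{Structural Lemmas}

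The first two lemmas do not use the minimality of $G$.

\begin{lem}\label{lem:euler}
Let $K$ be a connected plane graph without $4$-cycles that has $n$ vertices, $m$ edges, and $t$ triangles, and whose outer boundary walk has length $L$.
Then $5n-3m+2t\geq 5+L$.
\end{lem}

\begin{proof}
By Euler's formula, $K$ has $m-n+1$ inner faces.
At most $t$ of them have length $3$, and the others have length at least $5$.
Hence $2m\geq L+5(m-n+1)-2t$.
\end{proof}

Let the {\it cost} of a piece in a set $S$ be $0$, $0$, $3$, or $7$ according as the piece has $0$, $1$, $2$, or $3$ vertices in $S$.
Then $\rho(S)$ is the total weight of $S$ minus the total cost of the pieces in $S$.

\begin{lem}\label{lem:sub}
Suppose that some piece meets each of $S,T\subseteq V$ in exactly one vertex, and that these two vertices are distinct.
Then $\rho(S\cup T)\leq \rho(S)+\rho(T)-3$.
\end{lem}

\begin{proof}
The increments of the sequence $0,0,3,7$ are nondecreasing.
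So for each piece, the sum of its costs in $S\cup T$ and $S\cap T$ is at least the sum of its costs in $S$ and $T$.
For the given piece the difference is $3$.
Thus $\rho(S\cup T)+\rho(S\cap T)\leq\rho(S)+\rho(T)-3$, and $\rho(S\cap T)\geq 0$.
\end{proof}

We will form new boards by deleting pieces and applying the operations below.
The ghost of a plain edge is deleted with the edge.
We say that $v$ has {\it room} for a number of bad edges if, in every solution of the new board, that many can be added at $v$ without exceeding its old capacity.

\begin{enumerate}[(O1)]
\item {\it Penalizing} a color $\alpha$ at a vertex $v$ with $p(v)\geq 1$.
If $v$ is fixed, lower its capacity by $1$.
If $v$ is free, lower $c(v,\alpha)$ by $1$.
In the case $p(v)=3$ the two capacities then have sum $3$, so one is at least $2$, and we fix $v$ to that color with capacity $2$.
The weight drops by $1$, and $v$ has room for one bad edge if it receives the color $\alpha$.
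The room from repeated penalties adds up.

\item {\it Forcing} a free vertex $v$ to a color $\alpha$.
Fix $v$ to $\alpha$ with capacity $p(v)-3$.
The weight drops by $3$, and since $c(v,\alpha)\geq p(v)-2$, the vertex has room for one bad edge.
If $v$ is marked and no room is needed, then we may use the capacity $p(v)-2$ instead, so that the weight drops by only $2$.
We call this {\it forcing weakly}.

\item {\it Committing} a marked vertex $v$ with $p(v)\geq 1$.
If $v$ is fixed, lower its capacity by $1$.
If $v$ is free, then $p(v)\in\{3,4\}$, so some color has capacity at least $p(v)-1$, and we fix $v$ to this color with capacity $p(v)-2$.
The weight drops by $1$ in the first case and by $2$ in the second.
In both cases the color of $v$ is now determined, and $v$ has room for one bad edge.
\end{enumerate}

The next lemma describes what must go wrong when we color a set $S$ first and the rest of $G$ afterwards.

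\begin{lem}\label{lem:peel}
Let $S$ be a nonempty proper subset of $V$ such that every vertex outside $S$ with a neighbor in $S$ is incident with the outer face of $G-S$.
For $X\subseteq V\setminus S$, let $\tau(X)$ be the number of triangles of $G[S\cup X]$ that meet both $S$ and $X$.
\begin{enumerate}[$(i)$]
\item There is a set $X\subseteq V\setminus S$ with $\rho(S\cup X)+\tau(X)<\rho(S)$.
\item If an even plain edge joins $S$ to a marked free vertex $y\notin S$, then there is a set $X\subseteq V\setminus S$ with $\rho(S\cup X)+\tau(X)+|X\cap\{y\}|<\rho(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $G[S]$ as a board.
When a triangle has exactly two vertices in $S$, the edge between them becomes plain, and we take a copy of the third vertex, with the same signs, as its ghost.
This board is admissible and smaller than $G$, so it has a solution $\varphi$.

Form $G'$ by deleting $S$ and the edges of all pieces that meet $S$.
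For each piece $Q$ with vertices both in and outside $S$, do the following.
\begin{itemize}
\item If $Q$ is a plain edge $xz$ with $x\in S$, force $z$ to the color that makes $xz$ good.
Color the ghost so that its edge to $x$ is good.
\item If $Q$ is a triangle with exactly one vertex $x$ in $S$, force its other two vertices to the colors that make their edges to $x$ good.
\item If $Q$ is a triangle with exactly two vertices in $S$, force its third vertex to the color of the corresponding ghost.
\end{itemize}
In each case, $Q$ gives the vertices of $S$ no bad edges beyond those counted in $\varphi$, and it gives each forced vertex at most one bad edge.
An even plain edge gives its forced end no bad edge, so in $(ii)$ we force $y$ only weakly on account of the given edge.

Let $\rho'$ be the potential of $G'$, computed by subtracting $3$ for each forcing and $2$ for the weak one.
We compare $\rho'(X)$ with $\rho(S\cup X)-\rho(S)$.
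A piece with one vertex in $S$ and one in $X$ contributes $-3$ to both.
A triangle with one vertex in $S$ and two in $X$ contributes $-6$ to the former and $-7$ to the latter.
A triangle with two vertices in $S$ and one in $X$ contributes $-3$ and $-4$, respectively.
Therefore
$$\rho'(X)=\rho(S\cup X)-\rho(S)+\tau(X),$$
with the additional term $|X\cap\{y\}|$ in $(ii)$.

If the lemma fails, then $\rho'(X)\geq 0$ for all $X$.
Taking $|X|=1$ shows that no vertex is forced twice and no fixed vertex is forced, so $G'$ is a well-defined board.
By the hypothesis on $S$, its marked vertices are incident with its outer face.
Hence $G'$ is admissible and has a solution, which combines with $\varphi$ to a solution of $G$.
This is a contradiction.
\end{proof}

\begin{lem}\label{lem:face}
No triangle of $G$ has a vertex in its interior.
\end{lem}

\begin{proof}
Suppose that the set $Y$ of vertices inside a triangle $Z$ is nonempty, and let $S=V\setminus Y$.
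The neighbors of $S$ in $Y$ are adjacent to $Z$, so they are incident with the outer face of $G[Y]$.
No vertex of $Y$ is marked.
Thus, for $X\subseteq Y$,
$$\rho(S\cup X)-\rho(S)=5n-3m+2t-8,$$
where $n,m,t$ count the vertices, edges, and triangles of $G[V(Z)\cup X]$, and $8$ is the value of $5n-3m+2t$ for $Z$ alone.
By Lemma~\ref{lem:euler}, the component containing $Z$ contributes at least $5+3$ to $5n-3m+2t$, and any other component contributes a positive amount.
So $\rho(S\cup X)\geq\rho(S)$ for all $X$, contrary to Lemma~\ref{lem:peel}$(i)$.
\end{proof}

\begin{lem}\label{lem:gap}
Let $S$ be a nonempty proper subset of $V$.
\begin{enumerate}[$(i)$]
\item We have $\rho(S)\geq 1$. In particular, all weights are positive.
\item If some triangle has vertices both in and outside $S$, then $\rho(S)\geq 2$.
\item If an even plain edge joins $S$ to a marked free vertex outside $S$, then $\rho(S)\geq 2$.
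\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\rho(S)\leq 1$.
Each component of $G[S]$ has potential at most $1$, so by Lemma~\ref{lem:euler} it contains a marked vertex, which is incident with the outer face.
Deleting $S$ therefore puts all remaining neighbors of $S$ on the outer face, and Lemma~\ref{lem:peel} applies.

If $\rho(S)=0$, then Lemma~\ref{lem:peel}$(i)$ gives a set of negative potential.
This proves $(i)$.
If $\rho(S)=1$, then the set $X$ given by either part of Lemma~\ref{lem:peel} has $\rho(S\cup X)=0$, so $X=V\setminus S$ by $(i)$.
In the situation of $(ii)$ we then have $\tau(X)\geq 1$, and in the situation of $(iii)$ the marked free vertex lies in $X$.
Each contradicts the corresponding inequality of Lemma~\ref{lem:peel}.
\end{proof}

We now examine the three kinds of outer edges: those on triangles, odd plain edges, and even plain edges.

\begin{lem}\label{lem:triangle}
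Every outer edge with a marked end is plain.
\end{lem}

\begin{proof}
Suppose that an outer edge at a marked vertex $y$ lies on a triangle $Q=yzw$.
By Lemma~\ref{lem:gap}$(ii)$, every set containing one or two vertices of $Q$ has potential at least $2$.
There cannot be two sets of potential $2$, one meeting $Q$ only in $z$ and the other only in $w$, since their union would have potential at most $1$ by Lemma~\ref{lem:sub}.
So we may choose the names $z$ and $w$ so that every set meeting $Q$ only in $w$ has potential at least $3$.
In particular, $w$ is free and $p(z)\geq 2$.

Form $G'$ by deleting the three edges of $Q$ and doing the following.
Commit $y$, and force $w$ to the color that makes $yw$ good.
Then, for each of the edges $yz$ and $wz$, penalize at $z$ the color that makes this edge bad.
The weights of $y,z,w$ drop by at most $2,2,3$, respectively.

A set containing exactly one vertex of $Q$ keeps nonnegative potential, by the choice of $w$.
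A set containing exactly two now has potential at least $2+3-5=0$, and a set containing all three has potential at least $0+7-7=0$.
By Lemma~\ref{lem:face}, the interior of $Q$ is a face, which merges with the outer face when the edges of $Q$ are deleted.
So $y,z,w$ are incident with the outer face of $G'$, and $G'$ is admissible.

By minimality, $G'$ has a solution.
Restoring $Q$ adds at most one bad edge at each of $y$ and $w$, and the bad edges added at $z$ are covered by its penalties.
We obtain a solution of $G$, a contradiction.
\end{proof}

In the next two lemmas we delete a plain outer edge $yz$ and change the weights of $y$ and $z$ only.
Both vertices remain on the outer face.
If their weights drop by at most $3$ in total, then no set containing both loses potential.
So the new board is admissible provided that the sets containing exactly one of $y$ and $z$ keep nonnegative potential.

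\begin{lem}\label{lem:odd}
If $yz$ is an odd plain outer edge, then $y$ and $z$ are free and at most one of them is marked.
\end{lem}

\begin{proof}
Suppose not.
We claim that the ends can be named so that $y$ is marked and one of the following holds: $y$ is fixed, or every set containing $y$ but not $z$ has potential at least $2$.
This is clear if an end is fixed.
Otherwise both ends are marked.
By Lemma~\ref{lem:sub}, there cannot be two sets of potential $1$, one containing $y$ but not $z$ and the other containing $z$ but not $y$, and the claim follows.

Delete $yz$, commit $y$, and penalize at $z$ the color that makes $yz$ bad.
The weight of $z$ drops by $1$, and the weight of $y$ drops by $1$ if it was fixed and by $2$ otherwise.
By Lemma~\ref{lem:gap}$(i)$ and the claim, the new board is admissible, so it has a solution.

Restore $yz$ and color its ghost so that the ghost edge at $z$ is good.
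Since $yz$ is odd, exactly one of $yz$ and the ghost edge at $y$ is bad.
So $y$ gains one bad edge, and $z$ gains one only if it has the penalized color.
This is a solution of $G$, a contradiction.
\end{proof}

\begin{lem}\label{lem:even}
If $yz$ is an even plain outer edge, then $y$ and $z$ are free and $p(y)+p(z)\geq 8$.
\end{lem}

\begin{proof}
If $yz$ is good, then its ghost can be colored so that both ghost edges are good.
If $yz$ is bad, then exactly one ghost edge is bad, and we may choose which one.

First suppose that $y$ is fixed, and let $\beta$ be the color of $z$ that makes $yz$ bad.
By Lemmas~\ref{lem:sub} and~\ref{lem:gap}$(i)$, one of the following cases occurs.

{\bf Case 1.} Every set containing $z$ but not $y$ has potential at least $2$.
Delete $yz$, lower the capacity of $y$ by $1$, and penalize $\beta$ twice at $z$.

{\bf Case 2.} Every set containing $y$ but not $z$ has potential at least $2$.
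Delete $yz$, lower the capacity of $y$ by $2$, and penalize $\beta$ once at $z$.

In both cases the new board is admissible, so it has a solution.
If $z$ does not receive $\beta$, then we can restore $yz$ and its ghost without creating a bad edge.
If $z$ receives $\beta$, then we place the bad ghost edge at $z$ in Case 1 and at $y$ in Case 2.
Either way we obtain a solution of $G$.
Hence $y$ is free, and by symmetry so is $z$.

Now suppose that $p(y)+p(z)\leq 7$, say $p(y)=3$ and $p(z)\leq 4$.
Some color at $y$ has capacity at least $2$.
Delete $yz$, fix $y$ to this color with capacity $2$, and force $z$ weakly to the color that makes $yz$ good.
The weights of $y$ and $z$ drop by $1$ and $2$, respectively.
Since $y$ was marked and free, Lemma~\ref{lem:gap}$(iii)$ shows that every set containing $z$ but not $y$ had potential at least $2$.
So the new board is admissible and has a solution.
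Restoring $yz$ and its ghost without creating a bad edge gives a solution of $G$, a contradiction.
\end{proof}

\section{Discharging}

Let $W$ be the outer boundary walk of $G$, and let $L$ be its length.
We distinguish the $L$ {\it steps} of $W$, so that an edge traversed twice gives two steps.
Give each vertex $v$ the initial charge $\mu(v)=5-p(v)$, and give each step the initial charge $0$.
Only marked vertices have nonzero charge, and they all lie on $W$.
By Lemma~\ref{lem:euler},
\begin{equation}\label{eq:total}
\rho(V)\geq 5+L-\sum_{v\in V}\mu(v).
\end{equation}

There is a single discharging rule.

\begin{enumerate}
\item[(R)] Each marked vertex chooses one of its occurrences on $W$.
It sends half of its charge to the step entering this occurrence and half to the step leaving it.
\end{enumerate}

\begin{lem}\label{lem:charge}
Every vertex has final charge $0$, and every step has final charge at most $1$.
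\end{lem}

\begin{proof}
The statement about vertices is immediate.
Consider a step along an edge $yz$.
If neither end is marked, then the step receives nothing.
Otherwise $yz$ is plain by Lemma~\ref{lem:triangle}.
If it is odd, then by Lemma~\ref{lem:odd} one end has weight $5$ and the other has weight at least $3$.
If it is even, then Lemma~\ref{lem:even} applies.
In both cases $p(y)+p(z)\geq 8$, so the step receives at most $\frac12(\mu(y)+\mu(z))\leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}]
By Lemma~\ref{lem:charge}, the total charge is at most $L$, so~\eqref{eq:total} gives $\rho(V)\geq 5$.
Together with Lemma~\ref{lem:gap}$(i)$, this shows that every nonempty set has positive potential.
Penalize any color at any vertex of $W$.
The result is an admissible board on the same graph with smaller total weight.
By the choice of $G$ it has a solution, which is also a solution of $G$.
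This contradiction proves Theorem~\ref{thm:board}, and with it Theorems~\ref{thm:signed} and~\ref{thm:main}.
\end{proof}

\section{Sharpness}

The following construction is modeled on the graph of Montassier and Ochem~\cite{MO} that has girth $5$ and is not $(1,3)$-colorable.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $H_{u,v}$ consist of a $6$-cycle $uabvcd$ and, inside it, a vertex $y$, the edge $ya$, and two paths $yc'c$ and $yd'd$, where $c'$ and $d'$ are new vertices.
This graph has girth $5$, and $u$ and $v$ lie on its outer face at distance $3$.
Take three vertices, called {\it hubs}, and join each pair $u,v$ of them by five copies of $H_{u,v}$.
The resulting graph $F_0$ is planar and has girth $5$.
Obtain $F$ by adding, for each edge $e$ of $F_0$, a vertex $x_e$ adjacent to both ends of $e$.
Then $F$ is planar.
A $4$-cycle of $F$ would yield a $4$-cycle, a triangle, or a pair of parallel edges in $F_0$, so $F$ has no $4$-cycles.

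Suppose that $F$ has a $(2,2)$-coloring with the colors red and blue.
Two hubs $u$ and $v$ have the same color, say red, and together they have at most four red neighbors.
So one copy of $H_{u,v}$, taken with its added vertices, contains no red neighbor of $u$ or $v$.
In this copy, $a,b,c,d,x_{ua},x_{vc},x_{ud}$ are all blue.
Thus $a$ has the blue neighbors $b$ and $x_{ua}$, the vertex $c$ has the blue neighbors $d$ and $x_{vc}$, and $d$ has the blue neighbors $c$ and $x_{ud}$.
All other neighbors of $a$, $c$, and $d$ must be red, including $y$, $x_{ya}$, $c'$, and $d'$.
Then $y$ is a red vertex with three red neighbors, a contradiction.
\end{proof}

\end{document}
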